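\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{de}{Definition}[section]
\newtheorem{thm}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{rem}[de]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Paa}{\mathcal{P}^{ac}}
\DeclareMathOperator{\dive}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On two populations under soft or hard congestion:\\ an elementary existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Laborde's existence theorems for two Fokker--Planck equations sharing a pressure, which is either a function of the total density or the multiplier of the constraint $\rho_1+\rho_2\le1$. In both cases the densities and the pressure are locally Lipschitz functions of the unconstrained variables $w_i=\log\rho_i+p$. One ordinary differential equation, one energy estimate and one passage to the limit then give both theorems. The domain need not be convex and the drifts need not be gradients.
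\end{abstract}

\textbf{MS Classification:} 35K40, 35K51, 35D30.

\section{Introduction}

Macroscopic models of crowds describe a population by its density, and the lack of room by a pressure. The congestion is called \emph{soft} when the pressure is an increasing function of the density, and \emph{hard} when it acts only to keep the density below a threshold. Hard congestion was studied for one population by Maury, Roudneff-Chupin and Santambrogio \cite{MRCS} and, in the presence of diffusion, by M\'esz\'aros and Santambrogio \cite{MS}.

For two populations with drifts $b_1,b_2$ in a bounded domain $\Omega\subset\R^n$, the model is
\begin{equation}\label{system}
\partial_t\rho_i=\Delta\rho_i+\dive\big(\rho_i(b_i+\nabla p)\big),\qquad \rho_i(0,\cdot)=\rho_{i,0},\qquad i=1,2,
\end{equation}
with no flux through $\partial\Omega$. The pressure is tied to the total density $\sigma:=\rho_1+\rho_2$ either by the soft law
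\begin{equation}\label{soft}
p=F_m'(\sigma),\qquad F_1(s):=s\log s,\qquad F_m(s):=\frac{s^m}{m-1}\quad(1<m<\infty),
\end{equation}
or by the hard law, which we label $m=\infty$,
\begin{equation}\label{hard}
p\ge0,\qquad\sigma\le1,\qquad p(1-\sigma)=0.
\end{equation}

Laborde \cite[Theorems 2.2 and 2.3]{L} proved that both problems have weak solutions when $\Omega$ is smooth and convex and $b_i=\nabla V_i$ with $V_i$ Lipschitz. He runs the scheme of Jordan, Kinderlehrer and Otto \cite{JKO} once for each law. Its optimality conditions are written with Kantorovich potentials, gradient bounds come from the flow interchange technique \cite{MMS}, and compactness from the theorem of Rossi and Savar\'e \cite{RS}. For \eqref{hard}, a discrete pressure must also be extracted from a variational inequality. Dus and J\"ungel \cite{DJ} review this approach. Without the terms $\Delta\rho_i$ the problem is of a different nature, see Kim and M\'esz\'aros \cite{KM}, Skrzeczkowski \cite{Sk}, and Makida and Murakawa \cite{MM}. As an intermediate step, \cite[Lemma 3.1]{MM} solves a system close to \eqref{system} by time discretization and Schauder's theorem. That lemma concerns the torus, bounded data, a truncated soft pressure, and drifts that vanish at a saturation density.

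In this paper we prove both of Laborde's theorems, with all the regularity they assert, by a single elementary argument. We take $w_i=\log\rho_i+p$ as unknowns. Under either law, the pair $w$ ranges over all of $\R^2$ and determines both the densities and the pressure. For hard congestion,
\begin{equation}\label{explicit}
\rho_i=\frac{e^{w_i}}{\max(1,e^{w_1}+e^{w_2})},\qquad p=\log\max(1,e^{w_1}+e^{w_2}).
\end{equation}
Thus positivity and \eqref{hard} hold identically, and no multiplier has to be constructed. The system becomes $\partial_t\rho_i=\dive(\rho_i(\nabla w_i+b_i))$, and we approximate it by an ordinary differential equation for a polynomial $w$. Testing with $w$ bounds the integral of
\[
\sum_i\rho_i|\nabla w_i|^2=4\sum_i|\nabla\sqrt{\rho_i}|^2+2\nabla\sigma\cdot\nabla p+\sigma|\nabla p|^2 .
\]
The middle term is nonnegative, so this bound contains every gradient estimate we need. There is no time discretization and no topological fixed point theorem, and neither the congestion law nor the data have to be smoothed or truncated.

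The tools have a long history. The $w_i$ are entropy variables, as in J\"ungel's boundedness-by-entropy method \cite{J}; see \cite[Lemma 4]{HJ} for linear pressures. That method works with a smooth entropy whose gradient is invertible, and combines an implicit Euler scheme, a higher-order regularization and the Leray--Schauder theorem. The map $w\mapsto\rho$ in \eqref{explicit} is neither smooth nor injective. We use only that it is the locally Lipschitz gradient of a convex function, a point of view due to Alt and Luckhaus \cite{AL}. Galerkin approximations in entropy variables appear in \cite{DLM,BPS,BS}, among others. The small term that we add under the time derivative is a finite-dimensional form of the regularization of \cite{BHJ}, and the compactness argument is the classical one of Hopf \cite{H}. The factorization of the cross-diffusion term, and the use of the unsaturated set to bound the pressure, are adapted from \cite{L,MS}. What we add is the observation that these variables resolve the hard constraint exactly, and the resulting common proof for $1\le m\le\infty$.

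Section \ref{sec:results} states the theorems. Section \ref{sec:common} constructs the approximations and their limit for all $m$ at once. Sections \ref{sec:soft} and \ref{sec:hard} identify the pressure term for soft and hard congestion respectively.

\section{Preliminaries and main results}\label{sec:results}

From now on $\Omega\subset\R^n$ is a bounded connected open set with Lipschitz boundary, and $Q_T:=(0,T)\times\Omega$.

\subsection{Wasserstein space}

Let $\Paa(\Omega)$ be the set of probability densities on $\Omega$, extended by zero to $\R^n$, with the quadratic Wasserstein distance $W_2$. This distance appears only because the notion of solution in \cite{L} includes H\"older continuity for $W_2$. To check that property we use the following standard fact \cite[Theorem 8.3.1]{AGS}. If $\mu:[0,T]\to\Paa(\Omega)$ is narrowly continuous and $\partial_t\mu+\dive(\mu v)=0$ in the sense of distributions on $(0,T)\times\R^n$, with $\mu|v|^2\in L^1(Q_T)$, then
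\begin{equation}\label{W2}
W_2^2(\mu(s),\mu(t))\le|t-s|\iint_{Q_T}\mu|v|^2\qquad\text{for all }s,t\in[0,T].
\end{equation}

\subsection{Assumptions and main results}

We assume that $b_1,b_2\in L^\infty(\Omega,\R^n)$ and set $B:=\max_i\|b_i\|_{L^\infty}$. The notion of solution is that of \cite[Definition 2.1]{L}. It rests on the identity
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\Omega\big(\rho_i\,\partial_t\phi-J_i\cdot\nabla\phi\big)=-\int_\Omega\rho_{i,0}\,\phi(0,\cdot)
\qquad\text{for all }\phi\in C_c^\infty([0,\infty)\times\R^n).
\end{equation}

\begin{de}[Weak solution]\label{def}
Let $\rho_1,\rho_2:[0,\infty)\to\Paa(\Omega)$ belong to $C^{0,1/2}([0,T],\Paa(\Omega))$ for every $T<\infty$. The conditions below are required for $i=1,2$ and every $T<\infty$.
\begin{itemize}
\item The pair $(\rho_1,\rho_2)$ is a weak solution of \eqref{system}, \eqref{soft} if, with $r:=2-1/m$,
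\[
\rho_i\in L^r((0,T),W^{1,r}(\Omega))\cap L^{2m-1}(Q_T),\qquad\rho_i\nabla F_m'(\sigma)\in L^r(Q_T),
\]
and \eqref{weak} holds with $J_i=\nabla\rho_i+\rho_i\nabla F_m'(\sigma)+\rho_ib_i$.
\item The triple $(\rho_1,\rho_2,p)$ is a weak solution of \eqref{system}, \eqref{hard} if $\rho_i,p\in L^2((0,T),H^1(\Omega))$, \eqref{hard} holds a.e., and \eqref{weak} holds with $J_i=\nabla\rho_i+\rho_i\nabla p+\rho_ib_i$.
\end{itemize}
\end{de}

Here $\rho_i\nabla F_m'(\sigma)$ means $m\rho_i\sigma^{m-2}\nabla\sigma$ on $\{\sigma>0\}$ and $0$ elsewhere. Remark \ref{rem:meaning} checks that this agrees with the expression used in \cite{L}.

\begin{thm}\label{thm:soft}
Let $1\le m<\infty$, and let $\rho_{1,0},\rho_{2,0}\in\Paa(\Omega)$ be such that $\rho_{1,0}\log\rho_{1,0}$, $\rho_{2,0}\log\rho_{2,0}$ and $F_m(\rho_{1,0}+\rho_{2,0})$ are integrable. Then \eqref{system}, \eqref{soft} has a weak solution.
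\end{thm}

\begin{thm}\label{thm:hard}
Let $|\Omega|>2$, and let $\rho_{1,0},\rho_{2,0}\in\Paa(\Omega)$ satisfy $\rho_{1,0}+\rho_{2,0}\le1$ a.e. Then \eqref{system}, \eqref{hard} has a weak solution.
\end{thm}

\begin{rem}
Theorems 2.2 and 2.3 of \cite{L} are the case where $\Omega$ is smooth and convex and $b_i=\nabla V_i$ with $V_i\in W^{1,\infty}(\Omega)$. The proof below also applies to $k$ populations, with $|\Omega|>k$ in Theorem \ref{thm:hard}.
\end{rem}

\section{A common construction for both congestions}\label{sec:common}

Fix $m\in[1,\infty]$ and assume the hypotheses of the corresponding theorem. Let $F_\infty$ be $0$ on $[0,1]$ and $+\infty$ elsewhere. For $z\in[0,\infty)^2$ and $w\in\R^2$, define the convex functions
\[
E(z):=\sum_{i=1}^2(z_i\log z_i-z_i)+F_m(z_1+z_2),\qquad E^*(w):=\sup_{z\in[0,\infty)^2}\big(w\cdot z-E(z)\big).
\]
In both theorems, $\rho_0:=(\rho_{1,0},\rho_{2,0})$ satisfies $\int_\Omega E(\rho_0)<\infty$.

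\subsection{Change of unknowns}

\begin{lem}\label{lem:change}
There is a locally Lipschitz function $P:\R^2\to\R$ such that, with $R_i(w):=e^{w_i-P(w)}$, the numbers $p=P(w)$ and $\sigma=R_1(w)+R_2(w)$ satisfy \eqref{soft} if $m<\infty$ and \eqref{hard} if $m=\infty$. Moreover $E^*$ is of class $C^1$ and, with $R=(R_1,R_2)$,
\begin{equation}\label{legendre}
E^*(w)=w\cdot R(w)-E(R(w)),\qquad\nabla E^*=R.
\end{equation}
\end{lem}

\begin{proof}
Put $\ell:=\log(e^{w_1}+e^{w_2})$, so that $\sigma=e^{\ell-p}$. If $m=\infty$, take $P(w):=\max(\ell,0)$. If $m<\infty$, the map $s\mapsto\log s+F_m'(s)$ is a smooth diffeomorphism from $(0,\infty)$ onto $\R$. Let $s$ be the preimage of $\ell$ and take $P(w):=F_m'(s)$, which gives $\sigma=s$.

In both cases $p$ is a subgradient of $F_m$ at $\sigma$. Since $w_i=\log R_i(w)+p$, the vector $w$ is a subgradient of $E$ at $R(w)$, which is the first identity in \eqref{legendre}. It follows that
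\[
R(w)\cdot(w'-w)\le E^*(w')-E^*(w)\le R(w')\cdot(w'-w)\qquad\text{for all }w,w'\in\R^2,
\]
and the continuity of $R$ gives $\nabla E^*=R$.
\end{proof}

We measure the pressure through
\begin{equation}\label{q}
q:=\frac{2m}{2m-1}\,\sigma^{m-1/2}\quad\text{if }m<\infty,\qquad q:=p\quad\text{if }m=\infty.
\end{equation}
We also set $G_i(z):=z_i/\sqrt{z_1+z_2}$ and $G_i(0):=0$. Since $0\le G_i(z)\le\sqrt{z_i}$, this function is continuous on $[0,\infty)^2$.

\begin{lem}\label{lem:square}
Let $w\in C^1(\R^n,\R^2)$, $\rho=R(w)$, $p=P(w)$, and let $q$ be given by \eqref{q}. Then, almost everywhere,
\begin{gather}
\rho_i\nabla w_i=2\sqrt{\rho_i}\,\nabla\sqrt{\rho_i}+G_i(\rho)\nabla q,\label{flux}\\
4\sum_i|\nabla\sqrt{\rho_i}|^2+|\nabla q|^2\le\sum_i\rho_i|\nabla w_i|^2.\label{square}
\end{gather}
\end{lem}

\begin{proof}
The functions $\rho_i>0$, $p$ and $q$ are locally Lipschitz. We claim that, a.e.,
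\[
\nabla q=\sqrt\sigma\,\nabla p\qquad\text{and}\qquad\nabla\sigma\cdot\nabla p\ge0.
\]
For $m<\infty$ this follows from $\nabla p=m\sigma^{m-2}\nabla\sigma$. For $m=\infty$ it holds because $\sigma=1$ on the open set $\{p>0\}$, while $\nabla p=0$ a.e.\ on $\{p=0\}$. Now $\nabla w_i=\nabla\rho_i/\rho_i+\nabla p$. Multiplying by $\rho_i$ gives \eqref{flux}. Expanding the square gives
\[
\sum_i\rho_i|\nabla w_i|^2=\sum_i\frac{|\nabla\rho_i|^2}{\rho_i}+2\nabla\sigma\cdot\nabla p+\sigma|\nabla p|^2,
\]
hence \eqref{square}.
\end{proof}

\subsection{Estimates and convergences}

For $N\ge1$, let $X_N$ be the space of polynomials on $\R^n$ of degree at most $N$. We look for a curve $w^N:[0,\infty)\to X_N^2$ such that $\rho^N:=R(w^N)$ and $J_i^N:=\rho_i^N(\nabla w_i^N+b_i)$ satisfy
\begin{equation}\label{scheme}
\int_\Omega\Big(\rho_i^N(t)+\frac{w_i^N(t)}N\Big)\psi=\int_\Omega\rho_{i,0}\,\psi-\int_0^t\!\!\int_\Omega J_i^N\cdot\nabla\psi
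\qquad\text{for all }\psi\in X_N,\ t\ge0,\ i=1,2.
\end{equation}
We write $\sigma^N,p^N,q^N$ for the functions associated with $w^N$ as above. Constants $C_T$ do not depend on $N$.

\begin{prop}\label{prop:estimate}
Problem \eqref{scheme} has a continuous solution $w^N$ such that, for every $T<\infty$,
\begin{equation}\label{estimate}
\sup_{t\le T}\int_\Omega\Big(\sigma^N+|E(\rho^N)|+\frac{|w^N|^2}N\Big)+\sum_i\iint_{Q_T}\rho_i^N|\nabla w_i^N|^2\le C_T.
\end{equation}
\end{prop}

\begin{proof}
We drop the superscript $N$ and give the finite-dimensional space $X_N^2$ the scalar product $\langle\cdot,\cdot\rangle$ of $L^2(\Omega)^2$. The function
\[
\Psi(w):=\int_\Omega\Big(E^*(w)+\frac{|w|^2}{2N}\Big)
\]
is $C^1$ and strongly convex on $X_N^2$, with $\langle\nabla\Psi(w),\psi\rangle=\int_\Omega(R(w)+w/N)\cdot\psi$. Hence its Legendre transform $\Psi^*$ is $C^1$ on $X_N^2$, and $\nabla\Psi^*=(\nabla\Psi)^{-1}$ is Lipschitz. In the unknown $y=\nabla\Psi(w)$, problem \eqref{scheme} reads
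\[
\langle y',\psi\rangle=-\sum_i\int_\Omega R_i(w)(\nabla w_i+b_i)\cdot\nabla\psi_i,\qquad
\langle y(0),\psi\rangle=\int_\Omega\rho_0\cdot\psi\qquad(\psi\in X_N^2),
\]
where $w=\nabla\Psi^*(y)$. All norms on $X_N$ are equivalent, so this is an ordinary differential equation with a locally Lipschitz right-hand side. Let $y$ be its maximal solution.

Set $c:=E^*(1,1)$, so that $z_1+z_2\le E(z)+c$, and let $\mathcal E(t):=\Psi^*(y(t))+c|\Omega|$. From $\Psi^*(y)=\langle y,w\rangle-\Psi(w)$ and \eqref{legendre} we get
\begin{equation}\label{energy}
\mathcal E=\int_\Omega\Big(E(\rho)+c+\frac{|w|^2}{2N}\Big)\ge\int_\Omega\Big(\sigma+\frac{|w|^2}{2N}\Big).
\end{equation}
At $t=0$ we have $\langle y,w\rangle=\int_\Omega\rho_0\cdot w$, and therefore
\[
\mathcal E(0)\le\int_\Omega\big(\rho_0\cdot w(0)-E^*(w(0))+c\big)\le\int_\Omega\big(E(\rho_0)+c\big).
\]
Finally, the choice $\psi=w$, Young's inequality and \eqref{energy} give
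\[
\mathcal E'=\langle y',w\rangle=-\sum_i\int_\Omega\rho_i(\nabla w_i+b_i)\cdot\nabla w_i
\le-\frac12\sum_i\int_\Omega\rho_i|\nabla w_i|^2+\frac{B^2}2\,\mathcal E .
\]
By Gronwall's lemma,
\[
\mathcal E(t)+\frac12\sum_i\iint_{Q_t}\rho_i|\nabla w_i|^2\le e^{B^2t/2}\int_\Omega\big(E(\rho_0)+c\big).
\]
In view of \eqref{energy}, $w$ and hence $y$ stay bounded on bounded time intervals. So the solution is global, and \eqref{estimate} holds.
\end{proof}

\begin{prop}\label{prop:convergence}
There are functions $\rho_1,\rho_2,q$ and a subsequence along which, for $i=1,2$ and all $T<\infty$:
\begin{enumerate}
\item $\rho_i^N(t)\rightharpoonup\rho_i(t)$ weakly in $L^1(\Omega)$ for every $t\ge0$, and $\rho_i$ is a narrowly continuous curve in $\Paa(\Omega)$ starting at $\rho_{i,0}$;
\item $\rho_i^N\to\rho_i$ in $L^1(Q_T)$ and almost everywhere;
\item $\sqrt{\rho_i^N}\rightharpoonup\sqrt{\rho_i}$ and $q^N\rightharpoonup q$ weakly in $L^2((0,T),H^1(\Omega))$.
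\end{enumerate}
\end{prop}

\begin{proof}
All subsequences are extracted diagonally over integer $T$. By \eqref{estimate} and \eqref{square},
\begin{equation}\label{bounds}
\sup_{t\le T}\Big\|\frac{w^N(t)}N\Big\|_{L^2(\Omega)}\le\frac{C_T}{\sqrt N},\qquad
\Big\|\sqrt{\rho_i^N}\Big\|_{L^2((0,T),H^1(\Omega))}+\|\nabla q^N\|_{L^2(Q_T)}\le C_T .
\end{equation}
The Cauchy--Schwarz inequality then shows that $\nabla\rho_i^N$ is bounded in $L^1(Q_T)$ and, with \eqref{estimate}, that $J_i^N$ is bounded in $L^2((0,T),L^1(\Omega))$.

\smallskip
1. For a fixed monomial $\psi=x^\alpha$, the right-hand side of \eqref{scheme} is thus bounded in $C^{0,1/2}([0,T])$. By the Arzel\`a--Ascoli theorem and the first bound in \eqref{bounds}, there is a subsequence along which every moment $\int_\Omega\rho_i^N(t)x^\alpha$ converges, uniformly on $[0,T]$, to a continuous function of $t$. This function equals $\int_\Omega\rho_{i,0}x^\alpha$ at $t=0$, and is identically $1$ if $\alpha=0$.

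For fixed $t$, the sequence $\rho_i^N(t)$ is uniformly integrable, by \eqref{estimate} and $E(z)\ge z_i\log z_i-z_i-2$. It is therefore weakly relatively compact in $L^1(\Omega)$. Its moments converge and polynomials are dense in $C(\overline\Omega)$, so it has a single weak limit $\rho_i(t)$, with the stated properties.

\smallskip
2. For every $\delta>0$ there is an integer $k$ such that
\begin{equation}\label{ehrling}
\|f\|_{L^1(\Omega)}\le\delta\|\nabla f\|_{L^1(\Omega)}+k\sum_{|\alpha|\le k}\Big|\int_\Omega fx^\alpha\Big|\qquad\text{for all }f\in W^{1,1}(\Omega).
\end{equation}
Otherwise there would be functions $f_k$ with $\|f_k\|_{L^1}=1$ and $\|\nabla f_k\|_{L^1}\le1/\delta$, each moment of which tends to $0$. By Rellich's theorem a subsequence would converge in $L^1(\Omega)$ to a function of norm $1$ whose moments all vanish, which is impossible.

Apply \eqref{ehrling} to $\rho_i^N(t)-\rho_i^M(t)$ and integrate in time. The moments converge uniformly, so
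\[
\limsup_{N,M\to\infty}\|\rho_i^N-\rho_i^M\|_{L^1(Q_T)}\le C_T\,\delta .
\]
As $\delta$ is arbitrary, the sequence is Cauchy in $L^1(Q_T)$. Its limit is $\rho_i$ by item 1, and a further subsequence converges a.e.

\smallskip
3. The claim for $\sqrt{\rho_i^N}$ follows from \eqref{bounds} and item 2. For $q^N\ge0$, by \eqref{bounds} and the Poincar\'e--Wirtinger inequality, it suffices to bound its spatial mean $\bar q^N(t)$ in $L^2(0,T)$.

Fix $\lambda>2/|\Omega|$, taking $\lambda=1$ if $m=\infty$. This is the only use of the assumption $|\Omega|>2$. Since $\int_\Omega\sigma^N(t)\to2$ uniformly on $[0,T]$, Markov's inequality shows that, for $N$ large and all $t\le T$, the set $A:=\{\sigma^N(t)<\lambda\}$ has measure at least $a:=\frac12(|\Omega|-2/\lambda)>0$. On $A$ we have $q^N(t)\le K$, with $K=2\lambda^{m-1/2}$ if $m<\infty$ and $K=0$ if $m=\infty$. Averaging over $A$ gives
\[
0\le\bar q^N(t)\le K+\frac1a\|q^N(t)-\bar q^N(t)\|_{L^1(\Omega)}\le K+C\|\nabla q^N(t)\|_{L^2(\Omega)} .
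\]
So $q^N$ is bounded in $L^2((0,T),H^1(\Omega))$, and a subsequence converges weakly.
\end{proof}

\subsection{The limit equation}

From now on $\rho=(\rho_1,\rho_2)$ and $q$ denote these limits, and $\sigma=\rho_1+\rho_2$.

\begin{prop}\label{prop:limit}
For $i=1,2$, identity \eqref{weak} holds with
\[
J_i:=\nabla\rho_i+G_i(\rho)\nabla q+\rho_ib_i,\qquad\text{where }\nabla\rho_i=2\sqrt{\rho_i}\,\nabla\sqrt{\rho_i},
\]
and $\rho_i\in C^{0,1/2}([0,T],\Paa(\Omega))$ for every $T<\infty$.
\end{prop}

\begin{proof}
The functions $\sqrt{\rho_i^N}$ and $G_i(\rho^N)$ converge a.e.\ to $\sqrt{\rho_i}$ and $G_i(\rho)$. Their squares are at most $\rho_i^N$, which converges in $L^1(Q_T)$, so they converge in $L^2(Q_T)$ by Vitali's theorem. Each term on the right of \eqref{flux} is thus the product of a strongly and a weakly convergent sequence in $L^2(Q_T)$. Hence $J_i^N\rightharpoonup J_i$ weakly in $L^1(Q_T)$.

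Let $\phi=\sum_\alpha\eta_\alpha(t)x^\alpha$ be a polynomial in $(t,x)$ with $\phi(T,\cdot)=0$, and let $N\ge\deg\phi$. Take $\psi=x^\alpha$ in \eqref{scheme}, multiply by $\eta_\alpha'$, integrate over $(0,T)$ and sum over $\alpha$. This gives
\[
\iint_{Q_T}\Big[\Big(\rho_i^N+\frac{w_i^N}N\Big)\partial_t\phi-J_i^N\cdot\nabla\phi\Big]=-\int_\Omega\rho_{i,0}\,\phi(0,\cdot).
\]
Letting $N\to\infty$, we obtain $\iint_{Q_T}(\rho_i\partial_t\phi-J_i\cdot\nabla\phi)=-\int_\Omega\rho_{i,0}\phi(0,\cdot)$. A test function in \eqref{weak} vanishes for $t\ge T$ if $T$ is large. It is the limit in $C^1(\overline{Q_T})$ of polynomials $\phi_k$, hence also of $\phi_k-\phi_k(T,\cdot)$. This proves \eqref{weak}.

Finally, $|J_i|\le\sqrt{\rho_i}\,\big(2|\nabla\sqrt{\rho_i}|+|\nabla q|+B\sqrt{\rho_i}\big)$, and the bracket belongs to $L^2(Q_T)$. So $J_i=-\rho_iv_i$ with $\rho_i|v_i|^2\in L^1(Q_T)$, and \eqref{W2} gives the H\"older continuity.
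\end{proof}

\section{Coupling through soft congestion}\label{sec:soft}

It remains to identify the term $G_i(\rho)\nabla q$ and to check the integrability required by Definition \ref{def}.

\begin{proof}[Proof of Theorem \ref{thm:soft}]
Since $\sigma^N\to\sigma$ a.e., the weak limit of $q^N$ is $q=\frac{2m}{2m-1}\sigma^{m-1/2}$. As $q\in L^2(Q_T)$, both $\sigma$ and $\rho_i$ belong to $L^{2m-1}(Q_T)$, which is contained in $L^r(Q_T)$.

For a.e.\ $t$, the functions $\sigma(t)$ and $q(t)$ lie in $W^{1,1}(\Omega)$. On $\{1/k<\sigma<k\}$ we have $q=\theta_k(\sigma)$, where $\theta_k\in C_c^1(\R)$ equals $\frac{2m}{2m-1}s^{m-1/2}$ on $[1/k,k]$. Two Sobolev functions have the same gradient a.e.\ on the set where they agree, so $\nabla q=m\sigma^{m-3/2}\nabla\sigma$ a.e.\ on $\{\sigma>0\}$. Since $G_i(0)=0$, we conclude that
\[
G_i(\rho)\nabla q=\rho_i\nabla F_m'(\sigma)\qquad\text{a.e.}
\]
Moreover,
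\[
|\nabla\rho_i|+|\rho_i\nabla F_m'(\sigma)|\le\sqrt{\rho_i}\,\big(2|\nabla\sqrt{\rho_i}|+|\nabla q|\big).
\]
The first factor is in $L^{4m-2}(Q_T)$, the second is in $L^2(Q_T)$, and $\frac1{4m-2}+\frac12=\frac1r$. By H\"older's inequality the left-hand side is in $L^r(Q_T)$. Proposition \ref{prop:limit} supplies the other requirements of Definition \ref{def}.
\end{proof}

\begin{rem}\label{rem:meaning}
In \cite{L} the cross-diffusion term is obtained in the form $2\rho_i\sigma^{m/2-1}\nabla\sigma^{m/2}$, with $\sigma^{m/2}\in L^2((0,T),H^1(\Omega))$. Our solution has this regularity too. Indeed $\sqrt\sigma=|(\sqrt{\rho_1},\sqrt{\rho_2})|$ and $q$ belong to that space, and $\sigma^{m/2}$ is a Lipschitz function of $\sqrt\sigma+q$ because $\frac12\le\frac m2\le m-\frac12$. The chain rule, applied as above, shows that the two expressions coincide a.e.
\end{rem}

\section{Coupling through hard congestion}\label{sec:hard}

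Here $q^N=p^N$, and each approximation satisfies \eqref{hard} exactly.

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Set $p:=q$, which belongs to $L^2((0,T),H^1(\Omega))$ for every $T$. The inequalities $p^N\ge0$ and $\sigma^N\le1$ pass to the limit. By dominated convergence $\sigma^N\to\sigma$ in $L^2(Q_T)$, while $p^N\rightharpoonup p$ weakly in $L^2(Q_T)$. Hence
\[
\iint_{Q_T}p(1-\sigma)=\lim_{N\to\infty}\iint_{Q_T}p^N(1-\sigma^N)=0 .
\]
The integrand on the left is nonnegative, so \eqref{hard} holds a.e. In particular $p=0$, and thus $\nabla p=0$, a.e.\ on $\{\sigma<1\}$. On $\{\sigma=1\}$ we have $G_i(\rho)=\rho_i$. Therefore $G_i(\rho)\nabla q=\rho_i\nabla p$ a.e.

Finally, $\rho_i\le1$ gives $|\nabla\rho_i|\le2|\nabla\sqrt{\rho_i}|$, so $\rho_i\in L^2((0,T),H^1(\Omega))$. Proposition \ref{prop:limit} supplies the other requirements of Definition \ref{def}.
\end{proof}

\end{document}
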